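\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dr}{\operatorname{DR}}
\newcommand{\cd}{\operatorname{codim}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\RG}{R\underline{\Gamma}}
\newcommand{\ic}{\operatorname{IC}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
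\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wed}{{\textstyle\bigwedge}}
\newcommand{\pnum}{{}^{\mathfrak p}Ih}
\newcommand{\Dbcoh}{D^b_{coh}}

\begin{document}
\setcounter{tocdepth}{1}

\title{A short proof of the perverse-Hodge symmetry for symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Lagrangian fibration on a variety with a symplectic resolution, Xin proved a support condition, a symplectic Hard Lefschetz theorem, and the symmetry $G_{i,k}\cong G_{k,i}$ of perverse-Hodge complexes. We give a short proof of all three. The main observation is that contraction with the Poisson bivector lowers the perverse index, for reasons of cohomological degree. The argument does not rely on Schnell's theorem in the smooth case, which it reproves for projective fibrations. It does not use the symplectic resolution either, so the results hold for all symplectic varieties.
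\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Holomorphic symplectic varieties}
A normal complex variety $M$ of dimension $2n$ is \emph{symplectic} if $M_{reg}$ carries a closed non-degenerate $2$-form $\sigma$ that extends holomorphically to one, and hence to every, resolution of singularities \cite{Bea}. A resolution is \emph{symplectic} if the extended form is non-degenerate. By a \emph{Lagrangian fibration} we mean a projective surjective morphism $f\colon M\to B$, with $B$ smooth of dimension $n$, such that $\sigma$ restricts to zero on $f^{-1}(b)\cap M_{reg}$ for general $b\in B$.

On a singular $M$, the role of $\Omega^p_M$ is played by the complex
\[
\cC_p=\gr^F_{-p}\dr(\ic_M)[p-2n],
\]
where $\ic_M$ is the intersection cohomology Hodge module.

\subsection{Perverse-Hodge complexes}
Saito's theory gives a decomposition $f_+\ic_M(n)\cong\bigoplus_i\cP_i[-i]$, and the \emph{perverse-Hodge complexes} of $f$ are
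\[
G_{i,k}=\gr^F_{-k}\dr(\cP_i)[-i]\in\Dbcoh(B).
\]
For smooth $M$, the symmetry $G_{i,k}\cong G_{k,i}$ was conjectured by Shen and Yin \cite{SY23} and proved by Schnell \cite{Sch}. The main theorem of Xin \cite[Theorems 1.1 and 1.2]{Xin} consists of the next two statements, under the assumption that $M$ has a symplectic resolution. We prove them without it.

\begin{thm}[Support condition and symplectic Hard Lefschetz, \S\ref{sec:support}]\label{thmA}
Let $M$ be a symplectic variety of dimension $2n$. Then
\begin{equation}\label{star}
\cd\supp\cH^j\cC_p\ge 2j+2\qquad\text{for all $j\ge1$ and all $p$.}\tag{$\star$}
\end{equation}
Wedge product with $\sigma$ extends uniquely from $M_{reg}$ to morphisms $\sigma\colon\cC_p\to\cC_{p+2}$ in $\Dbcoh(M)$, and $\sigma^k\colon\cC_{n-k}\to\cC_{n+k}$ is an isomorphism for every $k\ge0$.
\end{thm}

In the language of \cite{Xin}, condition \eqref{star} says that $\ic_M$ is strongly coherent $m$-perverse, and $\cC_{n+k}$ is $\gr^F_{-k}\dr(\ic_M(n))[k-n]$.

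\begin{thm}[Perverse-Hodge symmetry, \S\ref{sec:symmetry}]\label{thmB}
Let $f\colon M\to B$ be a Lagrangian fibration on a symplectic variety. Then $G_{i,k}\cong G_{k,i}$ in $\Dbcoh(B)$ for all $i,k\in\ZZ$.
\end{thm}

This answers \cite[Question 7.1]{Xin}. Taking cohomology, one can compare the perverse numbers $\pnum^{a,b}(f)=\dim\operatorname{Gr}^P_aIH^{a+b}(M)$ with the Hodge numbers of intersection cohomology.

\begin{cor}[Numerical ``Perverse=Hodge'', \S\ref{sec:numerical}]\label{corC}
If $M$ is compact, then $\pnum^{a,b}(f)=Ih^{a,b}(M)$.
\end{cor}

\subsection{The Poisson bivector and the perverse index}
On $M_{reg}$, wedge product with $\sigma$ and contraction $\Lambda$ with the Poisson bivector generate an action of $\mathfrak{sl}_2$ on differential forms. Condition \eqref{star} lets us extend this action to $\bigoplus_p\cC_p$. The direct image of this object is a sum of shifts of the $G_{i,k}$, and we show that
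\begin{itemize}
\item $\sigma$ raises $i$ by at most one, because the general fiber is isotropic;
\item $\Lambda$ lowers $i$ by at least one, because the general fiber is coisotropic.
\end{itemize}
The leading terms of $\sigma$ and $\Lambda$ then generate another action of $\mathfrak{sl}_2$. Together with the relative Hard Lefschetz theorem, this gives the symmetry.

The second bound is the new step. The operator $\Lambda$ has cohomological degree $-2$, which lowers $i$ by at least two, and each tangent direction of $B$ that occurs in it can raise $i$ by one. Functions on $B$ Poisson commute, so at most one such direction occurs in each term.

Besides the foundations of Hodge theory, local cohomology and symplectic singularities, we use two results: Kaledin's local product decomposition and Koll\'ar's torsion-freeness theorem. The earlier proof depends on both as well, on the second through Matsushita's theorem \cite{Mat}.

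\subsection{Moduli of Higgs bundles}
In \cite[Theorem 1.5]{Xin}, symplectic Hard Lefschetz is proved for Higgs moduli spaces over the locus of reduced spectral curves, and the symmetry is proved when there is a symplectic resolution. Both now hold over the whole Hitchin base, in every rank and degree (Corollary \ref{higgs}).

\subsection{Connection to other works}
The numerical identity is due to Shen and Yin \cite{SY22} for compact hyperk\"ahler manifolds, and to Felisetti, Shen and Yin \cite{FSY} for irreducible symplectic varieties with a symplectic resolution.

Schnell \cite{Sch} derives the smooth case of Theorem \ref{thmB} from a finer comparison theorem, proved with smooth differential forms and the BGG correspondence. That theorem also covers K\"ahler fibrations; we neither use it nor reprove it. We take several ideas from his paper: the use of graded modules over $\operatorname{Sym}\cT_B$, the first of the two bounds above, the statement of Theorem \ref{relHL}, and the deduction of the symmetry from it. The argument of Lemma \ref{exact} goes back to Matsushita \cite{Mat}.

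Xin applies Schnell's theorem to a symplectic resolution and splits off the summand belonging to $\ic_M$. Condition \eqref{star}, its use to extend operators from $M_{reg}$, and the reduction to transversal slices all come from \cite{Xin}. The proof of \eqref{star} given there also needs symplectic resolutions of the slices, semismallness, two vanishing theorems of Kaledin, and the de Rham spectral sequence of a formal fiber. Lemma \ref{point} replaces these. Proposition \ref{extend} is a direct form of the uniqueness of coherent intermediate extensions \cite{AB}, \cite[Proposition 4.7]{Xin}.

The generality of Theorem \ref{thmA} is not new. Liang \cite[Appendix B]{Lia} has removed the resolution hypothesis from Xin's support theorem, using the symplectic Lefschetz isomorphism and the recent theorem that symplectic singularities are formally conical. Our proof needs no conical structure. (In particular, the failure of \eqref{star} anticipated in \cite[Example 5.1]{Xin} does not occur.) Earlier, Tighe \cite{Tig} proved the case $k=n-1$ of symplectic Hard Lefschetz, and a logarithmic version of the vanishing \eqref{middle} for isolated singularities. The second step of Lemma \ref{point} follows Kebekus and Schnell \cite[\S5]{KeS}.

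\subsection{Organization}
Section 2 lists the facts about Hodge modules that we use. In Section 3 we let $\sigma$ and the Poisson bivector act on the complexes $\cC_p$, and in Section 4 we show that \eqref{star} makes such actions unique. The main theorems are proved in Section 5. Section 6 treats Higgs bundles, and Section 7 raises two questions.

\medskip
\textbf{Notations and set-up.} Varieties are defined over $\CC$ and, as in \cite[\S2.1]{Xin}, come with a closed embedding into a smooth variety. Supports, and the vanishing of maps of sheaves, are checked in the analytic topology. If $B$ is only a complex manifold and $f$ is a projective holomorphic map, the proof of Theorem \ref{thmB} is the same with analytic sheaves throughout. We use right $\cD$-modules, and $\cN(m)$ denotes $\cN$ with the filtration $F_{\bullet-m}$. The empty set has infinite codimension.

\section{Preliminaries}

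\subsection{Direct images of Hodge modules}
We write $h_+$ for the direct image in the derived category of filtered $\cD$-modules.

\begin{thm}[Saito {\cite[\S5.3]{Sai88}}]\label{saito}
Let $h\colon Y\to Y'$ be a morphism of manifolds. Let $\cN$ be the filtered $\cD_Y$-module of a polarizable Hodge module whose support is projective over $Y'$. Then $h_+\cN$ is strict, so that $\cH^i\gr^Fh_+\cN=\gr^F\cH^ih_+\cN$. Each $\cH^ih_+\cN$ underlies a polarizable Hodge module, and there are filtered isomorphisms
\[
\cH^{-i}h_+\cN\cong(\cH^ih_+\cN)(i),\qquad h_+\cN\cong\bigoplus_i(\cH^ih_+\cN)[-i].
\]
\end{thm}

\subsection{Graded de Rham complexes}\label{sec:grdr}
Let $X$ be a variety, or a reduced complex space, of pure dimension $d>0$, embedded with codimension $r$ in a manifold $Y$. Let $\cM$ be the filtered $\cD_Y$-module of $\ic_X$. Its de Rham complex $\dr(\cM)=\cM\otimes\wed^{-\bullet}\cT_Y$ lives in degrees $\le0$. The associated graded is the Koszul complex
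\begin{equation}\label{koszul}
\gr^F\dr(\cM)=\gr^F\cM\otimes\wed^{-\bullet}\cT_Y,\qquad \delta=\sum_a\partial_a\otimes\iota(dy_a).
\end{equation}
Here the $y_a$ are local coordinates on $Y$, the vector field $\partial_a=\partial/\partial y_a$ acts on $\gr^F\cM$ through its symbol, and $\iota$ denotes contraction. Put $\cC_p=\cC_p(X)=\gr^F_{-p}\dr(\cM)[p-d]$, so that
\begin{equation}\label{amplitude}
\cH^j\cC_p=0\qquad\text{for } j>d-p.
\end{equation}
We need four standard facts \cite{Sai88,Sai90}; see also \cite[\S\S4--5]{KeS}.
\begin{enumerate}
\item[(F1)] The ideal of $X$ annihilates $\gr^F\cM$. Thus $\cC_p$ is a complex of coherent $\cO_X$-modules, and its cohomology sheaves do not depend on $Y$. Over $X_{reg}$, the inclusion of $\Omega^p_X\cong\omega_X\otimes\wed^{d-p}\cT_X$ into $\cC_p$ is a quasi-isomorphism.
\item[(F2)] A polarization gives $\cC_p\cong\RHom_{\cO_Y}(\cC_{d-p},\omega_Y[r])$.
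\item[(F3)] The filtered module $\cM$ is invariant under local biholomorphisms of the pair $(Y,X)$. If $V$ is a manifold, the filtered module of $\ic_{X\times V}$ is $\cM\boxtimes\omega_V$. Its associated graded is $\gr^F\cM\boxtimes\omega_V$, up to a shift of the grading, and $\cT_V$ acts on it by zero. Hence $\cC_p(X\times V)\cong\bigoplus_{a+b=p}\cC_a(X)\boxtimes\Omega^b_V$.
\item[(F4)] In the analytic topology, $\dr(\cM)$ is the intersection complex of $X$. In particular $\cH^0\dr(\cM)=0$.
\end{enumerate}

\section{Geometry of symplectic varieties}

A symplectic variety $M$ has rational singularities, and $\sigma^n$ trivializes $\omega_M$ \cite[Proposition 1.3]{Bea}. Put $M_0=M$ and $M_{i+1}=(M_i)_{sing}$. Symplectic complex spaces are defined in the same way as symplectic varieties.

\begin{thm}[{\cite[Theorem 2.3]{Kal}, \cite[Appendix A]{KaS}}]\label{product}
Every point of $M_i\setminus M_{i+1}$ has an analytic neighborhood in $M$ of the form $W\times V$, where $W$ is a symplectic complex space, $V$ is a manifold, and $M_i$ corresponds to $\{w\}\times V$ for a point $w\in W$.
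\end{thm}

\subsection{The symplectic form and the Poisson bivector}
Let $X\subset Y$ be a symplectic variety of dimension $2n$, or a small neighborhood of a point in a symplectic complex space. Fix a projective resolution $\pi\colon\tilde X\to X$ that is an isomorphism over $X_{reg}$, and let $\tilde\sigma$ be the extension of $\sigma$ to $\tilde X$.

By normality, the Poisson bracket extends from $X_{reg}$ to $\cO_X$. It defines a bivector
\[
\Pi=\tfrac12\sum_{a,b}\{y_a,y_b\}\,\partial_a\wedge\partial_b\in H^0\bigl(X,\wed^2\cT_Y|_X\bigr).
\]
On $X_{reg}$, let $\Lambda$ be contraction with $\Pi$, with the sign chosen so that $\Lambda(\sigma)=n$. Symplectic linear algebra gives
\begin{equation}\label{linalg}
[\sigma,\Lambda]=p-n\ \text{ on }\Omega^p_{X_{reg}},\qquad\sigma^k\colon\Omega^{n-k}_{X_{reg}}\xrightarrow{\ \sim\ }\Omega^{n+k}_{X_{reg}}.
\end{equation}

\begin{lem}\label{liftsigma}
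There is a morphism $s\colon\cM\to\cM(2)[2]$ in the derived category of filtered $\cD_Y$-modules such that the induced morphisms $\cC_p\to\cC_{p+2}$ restrict to wedge product with $\sigma$ on $X_{reg}$.
\end{lem}

\begin{proof}
The complex $\Omega^\bullet_{\tilde X}\otimes\cD_{\tilde X}[2n]$, with $F_k(\Omega^p\otimes\cD)=\Omega^p\otimes F_{k+p}\cD$, is a filtered resolution of $\omega_{\tilde X}$. Wedge product with the closed form $\tilde\sigma$ therefore defines a morphism $\tilde s\colon\omega_{\tilde X}\to\omega_{\tilde X}(2)[2]$. By Theorem \ref{saito} and the decomposition by strict support, $\cM$ is a direct summand of $\pi_+\omega_{\tilde X}$, with complement supported on $X_{sing}$. Let $s$ be the component of $\pi_+\tilde s$ from this summand to itself.
\end{proof}

\begin{lem}\label{liftPi}
Wedge product with $\Pi$ commutes with the differential of \eqref{koszul}. The resulting morphisms of complexes $\cC_p\to\cC_{p-2}$ restrict to $\pm\Lambda$ on $X_{reg}$.
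\end{lem}

\begin{proof}
By (F1), the wedge product is well defined and has the stated restriction. Its commutator with $\delta$ is
\[
\sum_b\xi_b\otimes(\partial_b\wedge-),\qquad\text{where }\ \xi_b=\sum_a\{y_a,y_b\}\,\partial_a.
\]
Since $\xi_b$ is the derivation $\{-,y_b\}$ of $\cO_X$, any lift of it to a vector field on $Y$ preserves the ideal of $X$. So it suffices to show that a vector field $\xi$ preserving this ideal acts by zero on $\gr^F\cM$.

We argue as one does for equivariant Hodge modules. The local flow $\phi_t$ of $\xi$ preserves $X$. Hence $(y,t)\mapsto(\phi_t(y),t)$ is a local automorphism of the pair $(Y\times\CC,X\times\CC)$ near $t=0$, and it carries $\partial_t$ to $\partial_t+\xi$. By (F3), $\partial_t$ acts by zero on $\gr^F\cM\boxtimes\omega_\CC$, and therefore so does $\partial_t+\xi$. Now subtract and restrict to $t=0$.
\end{proof}

\subsection{The symplectic form near a fiber}
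Let $f\colon M\to B$ be a Lagrangian fibration. Take $\pi\colon\tilde M\to M$ as above and put $g=f\circ\pi$.

\begin{lem}\label{exact}
Every $b\in B$ has an analytic neighborhood $U$ such that the class $c=[\tilde\sigma]$ vanishes in $H^2(g^{-1}(U),\CC)$.
\end{lem}

\begin{proof}
Koll\'ar's theorem says that the higher direct images of the canonical bundle of a connected manifold under a projective surjective morphism are torsion-free (\cite[Theorem 2.1]{Kol}; see \cite{Tak} for the analytic case). Since $R\pi_*\cO_{\tilde M}\cong\cO_M\cong\omega_M\cong R\pi_*\omega_{\tilde M}$, it follows that $R^2g_*\cO_{\tilde M}$ is torsion-free.

The conjugate class $\bar c$ defines a holomorphic section of this sheaf. The form $\tilde\sigma$ vanishes on vertical tangent vectors on a dense open subset of $\tilde M$, so it restricts to zero on every smooth fiber of $g$. The section therefore vanishes generically, and hence everywhere. Thus for small $U$, the class $\bar c$ comes from $H^2(g^{-1}(U),\Omega^{\ge1}_{\tilde M})$, while $c$ comes from $H^2(g^{-1}(U),\Omega^{\ge2}_{\tilde M})$.

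Let $E=g^{-1}(b)$. Pulling forms back to a smooth proper simplicial resolution of $E$, we find $c|_E\in F^2\cap\overline{F^1}$ in the mixed Hodge structure on $H^2(E,\CC)$. This intersection is zero, because $E$ is projective and so the weights are at most $2$ \cite[8.2.4]{Del}. Finally, $H^2(E,\CC)=\varinjlim_UH^2(g^{-1}(U),\CC)$ since $g$ is proper.
\end{proof}

\section{Extending morphisms from the regular locus}

Let $X\subset Y$ be as in \S\ref{sec:grdr}. Codimensions are taken in $X$. For a closed algebraic or analytic subset $T\subset X$, let $\RG_T$ be the derived functor of the sheaf of sections supported in $T$. Since $Y$ is smooth, $\RG_T\,\omega_Y[r]\in D^{\ge\cd T}$; see \cite{Sche} for the analytic case. For a coherent sheaf $\cF$ and a bounded complex $\cG$, we also have the formal identity
\begin{equation}\label{formal}
\RG_T\RHom(\cF,\cG)\cong\RHom(\cF,\RG_{T\cap\supp\cF}\,\cG).
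\end{equation}

\begin{lem}\label{depth}
If $\cd(T\cap\supp\cH^b\cC_{d-q})\ge m+b$ for all $b$, then $\RG_T\,\cC_q\in D^{\ge m}$. In particular, $\RG_{\{x\}}\cC_q\in D^{\ge d-q}$ for every point $x\in X$.
\end{lem}

\begin{proof}
By (F2), $\cC_q$ is an iterated extension of the complexes $\RHom(\cH^b\cC_{d-q},\omega_Y[r+b])$. Apply \eqref{formal} to each of them. For the last assertion, note that only $b\le q$ occurs, by \eqref{amplitude}.
\end{proof}

\begin{prop}\label{extend}
Suppose that $X$ is normal and satisfies \eqref{star}. Then the restriction map
\[
\Hom(\cC_p,\cC_q)\longrightarrow\Hom(\Omega^p_{X_{reg}},\Omega^q_{X_{reg}})
\]
is bijective, whether the left side is computed in $\Dbcoh(X)$ or in $\Dbcoh(Y)$.
\end{prop}

\begin{proof}
Put $\Sigma=X_{sing}$ and $T_a=\Sigma\cap\supp\cH^a\cC_p$. Then $\cd T_a\ge2a+2$, by \eqref{star} if $a\ge1$ and by normality if $a\le0$. The same bounds hold for $\cC_{d-q}$, so
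\[
\cd(T_a\cap\supp\cH^b\cC_{d-q})\ge2\max(a,b)+2\ge a+b+2 .
\]
Lemma \ref{depth} gives $\RG_{T_a}\cC_q\in D^{\ge a+2}$. By \eqref{formal}, applied over $\cO_X$ or over $\cO_Y$, we get $\RG_\Sigma\RHom((\cH^a\cC_p)[-a],\cC_q)\in D^{\ge2}$ for all $a$. Hence $\RG_\Sigma\RHom(\cC_p,\cC_q)\in D^{\ge2}$, and the claim follows from the long exact sequence of cohomology with supports in $\Sigma$.
\end{proof}

Applying this to the operators and identities in \eqref{linalg}, and to the inverse of $\sigma^k$, we obtain the following.

\begin{cor}\label{sl2}
Suppose that $X$ is symplectic of dimension $2n$ and satisfies \eqref{star}. Then $\sigma$ and $\Lambda$ extend uniquely to morphisms $\sigma\colon\cC_p\to\cC_{p+2}$ and $\Lambda\colon\cC_p\to\cC_{p-2}$. They satisfy $[\sigma,\Lambda]=p-n$ on $\cC_p$, and $\sigma^k\colon\cC_{n-k}\to\cC_{n+k}$ is an isomorphism. By uniqueness, in $\Dbcoh(Y)$ they agree up to sign with the morphisms of Lemmas \ref{liftsigma} and \ref{liftPi}.\qed
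\end{cor}

\section{Proof of the main theorem}

\subsection{Support conditions}\label{sec:support}

\begin{lem}\label{point}
Let $X$ be a symplectic complex space of dimension $2n>0$, and let $x\in X$. If \eqref{star} holds on $X\setminus\{x\}$, then it holds on $X$.
\end{lem}

\begin{proof}
The point $x$ has codimension $2n$, so it suffices to show that $\cH^j\cC_p$ vanishes at $x$ for $j\ge n$. We shrink $X$ so that Lemma \ref{liftsigma} provides morphisms $\sigma\colon\cC_p\to\cC_{p+2}$. All cohomology sheaves below stand for their stalks at $x$.

\emph{Step 1.} We claim that
\begin{equation}\label{middle}
\cH^j\cC_p=0\qquad\text{for } p<j<2n-p.
\end{equation}
Let $u\colon Y\setminus\{x\}\hookrightarrow Y$ be the inclusion, and consider the commutative square
\[
\begin{array}{ccc}
\cH^j\cC_p&\xrightarrow{\ \sigma^{n-p}\ }&\cH^j\cC_{2n-p}\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
R^ju_*u^*\cC_p&\xrightarrow{\ \sigma^{n-p}\ }&R^ju_*u^*\cC_{2n-p}.
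\end{array}
\]
The left arrow is injective by Lemma \ref{depth}, since $j<2n-p$. The bottom arrow is bijective by Corollary \ref{sl2} for $X\setminus\{x\}$. The upper right corner is zero by \eqref{amplitude}, since $j>p$. This proves \eqref{middle}.

\emph{Step 2.} Let $j\ge n$. By \eqref{amplitude} and \eqref{middle}, only the case $j=2n-p$ remains. That is, we must show that $\cH^0\gr^F_{-p}\dr(\cM)=0$ for $p\le n$. For $q<p$, we have $\cH^{-1}\gr^F_{-q}\dr(\cM)=\cH^{2n-q-1}\cC_q=0$ by \eqref{middle}. The filtration is exhaustive, so $\cH^{-1}\bigl(\dr(\cM)/F_{-p}\dr(\cM)\bigr)=0$. Thus $\cH^0F_{-p}\dr(\cM)$ injects into $\cH^0\dr(\cM)$, which is zero by (F4). It also surjects onto $\cH^0\gr^F_{-p}\dr(\cM)$, because these complexes live in degrees $\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We prove \eqref{star} on $M\setminus M_{i+1}$ by induction on $i$. The case $i=0$ is (F1). For $i\ge1$, write a neighborhood of a point of $M_i\setminus M_{i+1}$ as $W\times V$, as in Theorem \ref{product}. By (F3), a space satisfies \eqref{star} if and only if its product with $V$ does. By induction, \eqref{star} holds on $(W\setminus\{w\})\times V$. It therefore holds on $W\setminus\{w\}$, then on $W$ by Lemma \ref{point}, and so on $W\times V$. The remaining assertions are Corollary \ref{sl2}.
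\end{proof}

\subsection{Relative symplectic Hard Lefschetz theorem}
Let $f\colon M\to B$ be a Lagrangian fibration. Embed $M$ in a smooth variety $Z$, and then in $Y=Z\times B$ by the graph of $f$. We also write $f$ for the projection $Y\to B$. Put
\[
\cS=\operatorname{Sym}\cT_B,\qquad A=\cS\otimes\wed^{-\bullet}\cT_B,\qquad K=\gr^F(\cM(n))\otimes\wed^{-\bullet}\cT_Z,
\]
with the Koszul differentials on $A$ and $K$. Thus $A$ is a differential graded algebra whose terms are locally free $\cS$-modules of finite rank, and $K$ is a complex of graded $f^{-1}\cS$-modules. We omit $f^{-1}$ from tensor products. Morphisms of graded modules are homogeneous, of a degree that we do not record. By \eqref{koszul},
\[
\gr^F\dr(\cM(n))=K\otimes_\cS A,\qquad\gr^F\dr(\cP_i)=\gr^F\cP_i\otimes_\cS A.
\]
As $f$ is a projection, $f_+$ is given by $Rf_*$ of the relative de Rham complex. So Theorem \ref{saito} gives a decomposition
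\begin{equation}\label{decK}
Rf_*K=\gr^Ff_+\cM(n)\cong\bigoplus_i\gr^F\cP_i[-i]
\end{equation}
in the derived category of graded $\cS$-modules, which we fix. Tensoring with $A$ and using the projection formula, we get
\begin{equation}\label{decC}
Rf_*\cC_{n+k}\cong\bigoplus_iE_{i,k},\qquad\text{where }\ E_{i,k}=G_{i,k}[k-n].
\end{equation}
Let $A^{\ge-m}\subset A$ be the subcomplex formed by the terms $\cS\otimes\wed^l\cT_B$ with $l\le m$, and let $\mu\colon A^{\ge-m}\otimes_\cS A\to A$ be the multiplication.

\begin{lem}\label{order}
Let $\lambda\colon K\to K\otimes_\cS A^{\ge-m}[e]$ be a morphism in the derived category of graded $f^{-1}\cS$-modules, and let
\[
\varphi=(1\otimes\mu)\circ(\lambda\otimes1)\colon K\otimes_\cS A\to K\otimes_\cS A[e]
\]
be its $A$-linear extension. The component of $Rf_*\varphi$ from the $i$-th to the $j$-th summand vanishes whenever the component
\[
\lambda_{ij}\colon\gr^F\cP_i[-i]\longrightarrow\gr^F\cP_j\otimes_\cS A^{\ge-m}[e-j]
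\]
of $Rf_*\lambda$ does. This is always the case for $j>i+e+m$.
\end{lem}

\begin{proof}
The projection formula is natural in both factors, so the component of $Rf_*\varphi$ in question is $(1\otimes\mu)\circ(\lambda_{ij}\otimes1)$. The source of $\lambda_{ij}$ lies in cohomological degree $i$, and its target lies in degrees $\ge j-e-m$. Hence $\lambda_{ij}=0$ if $j-e-m>i$.
\end{proof}

By Theorem \ref{thmA} and Corollary \ref{sl2}, the operators $\sigma$ and $\Lambda$ act on $\bigoplus_pRf_*\cC_p$. Write $\sigma=\sum_a\sigma_a$ and $\Lambda=\sum_a\Lambda_a$ according to \eqref{decC}, where
\[
\sigma_a\colon E_{i,k}\to E_{i+a,k+2},\qquad\Lambda_a\colon E_{i,k}\to E_{i+a,k-2}.
\]

\begin{prop}\label{bounds}
We have $\Lambda_a=0$ for $a>-1$, and $\sigma_a=0$ for $a>1$.
\end{prop}

\begin{proof}
Functions pulled back from $B$ Poisson commute on a dense open subset of $M$, because the general fiber is Lagrangian. Hence they Poisson commute everywhere. This says that $\Pi$ has no component in the summand $\wed^2\cT_B$ of $\wed^2(\cT_Z\oplus\cT_B)$. The chain map $\Pi\wedge-$ of Lemma \ref{liftPi} therefore sends the subcomplex $K\subset K\otimes_\cS A$ into $K\otimes_\cS A^{\ge-1}[-2]$. It is $A$-linear, so it is the $A$-linear extension of this restriction. Lemma \ref{order} with $(e,m)=(-2,1)$ gives $\Lambda_a=0$ for $a>-1$.

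The morphism $s$ of Lemma \ref{liftsigma} induces a morphism $\lambda\colon K\to K[2]$ whose $A$-linear extension is $\sigma$. Lemma \ref{order} with $(e,m)=(2,0)$ gives $\sigma_a=0$ for $a>2$. It also gives $\sigma_2=0$, once we know that $\lambda_{i,i+2}=0$ for all $i$.

By strictness, $\lambda_{i,i+2}$ is the associated graded of $\cH^i(f_+s)\colon\cP_i\to\cP_{i+2}(2)$. By construction, $\cH^i(f_+s)$ is a component of $\cH^i(g_+\tilde s)$. To see that this last map of sheaves is zero, we may forget the filtrations and work analytically. Then $\tilde s$ is the class $[\tilde\sigma]$ in $\Hom_{D(\cD_{\tilde M})}(\omega_{\tilde M},\omega_{\tilde M}[2])=H^2(\tilde M,\CC)$, which vanishes locally over $B$ by Lemma \ref{exact}.
\end{proof}

\begin{thm}[Relative symplectic Hard Lefschetz]\label{relHL}
For all $i\in\ZZ$ and $k\ge0$, the morphism $\sigma_1^k\colon G_{i,-k}\to G_{i+k,k}[2k]$ is an isomorphism.
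\end{thm}

\begin{proof}
Let $H$ act on $E_{i,k}$ as multiplication by $k$. Corollary \ref{sl2} gives $[\sigma,\Lambda]=H$. Take the part of this identity that preserves the index $i$. It reads $\sum_a[\sigma_a,\Lambda_{-a}]=H$, and by Proposition \ref{bounds} only $a=1$ contributes. Thus
\[
[\sigma_1,\Lambda_{-1}]=H,\qquad[H,\sigma_1]=2\sigma_1,\qquad[H,\Lambda_{-1}]=-2\Lambda_{-1}.
\]
For any $Q\in\Dbcoh(B)$, the vector space $\bigoplus_{i,k}\Hom(Q,E_{i,k})$ is therefore a representation of $\mathfrak{sl}_2$ on which $H$ is diagonalizable with finitely many eigenvalues. Such a representation is a sum of finite-dimensional ones, so $\sigma_1^k$ is a bijection from weight $-k$ to weight $k$. Since $\sigma_1^k$ raises $i$ by exactly $k$, each map $\Hom(Q,E_{i,-k})\to\Hom(Q,E_{i+k,k})$ is bijective. Now apply Yoneda's lemma.
\end{proof}

\subsection{Symmetry of perverse-Hodge complexes}\label{sec:symmetry}

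\begin{proof}[Proof of Theorem \ref{thmB}]
The isomorphisms $\cP_{-i}\cong\cP_i(i)$ of Theorem \ref{saito} and those of Theorem \ref{relHL}, together with their inverses, give
\[
G_{i,k}\cong G_{-i,k-i}[-2i]\qquad\text{and}\qquad G_{i,k}\cong G_{i-k,-k}[-2k]
\]
for all integers $i$ and $k$. As in \cite{Sch}, apply the first, then the second, and then the first again:
\[
G_{i,k}\cong G_{-i,k-i}[-2i]\cong G_{-k,i-k}[-2k]\cong G_{k,i}.\qedhere
\]
\end{proof}

\subsection{Numerical ``Perverse=Hodge''}\label{sec:numerical}

\begin{proof}[Proof of Corollary \ref{corC}]
The perverse filtration is indexed so that $\operatorname{Gr}^P_a$ is the contribution of $\cP_{a-n}$. The Hodge--de Rham spectral sequence of a polarizable Hodge module on a complete variety degenerates at $E_1$ \cite{Sai90}. Together with \eqref{decC}, this gives
\begin{align*}
\pnum^{a,b}(f)&=\sum_k\dim H^{a+b-2n}(B,G_{a-n,k}),\\
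Ih^{a,b}(M)&=\dim H^b(M,\cC_a)=\sum_k\dim H^{a+b-2n}(B,G_{k,a-n}).
\end{align*}
The two sums agree by Theorem \ref{thmB}.
\end{proof}

\section{Singular Higgs moduli spaces}

Let $M(r,d)$ be the moduli space of semistable Higgs bundles of rank $r$ and degree $d$ on a smooth projective curve of genus at least $2$. It is a quasi-projective symplectic variety, and the Hitchin map is a Lagrangian fibration onto an affine space; see \cite{Hit,Tir} and \cite[\S\S1.4 and 6]{Xin}. Theorems \ref{thmA} and \ref{thmB} apply directly, with no need for local models.

\begin{cor}\label{higgs}
For all $r$ and $d$, the symplectic Hard Lefschetz theorem holds on $M(r,d)$, and $G_{i,k}\cong G_{k,i}$ over the whole Hitchin base.\qed
\end{cor}

\section{Further questions}

\begin{ques}
For smooth $M$, Schnell \cite{Sch} refines the symmetry to an isomorphism of complexes of graded $\Omega^\bullet_B$-modules. Does this refinement hold for singular $M$?
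\end{ques}

\begin{ques}
Does the Poisson bivector also bound the perverse index for fibrations on Poisson varieties with degenerate bracket in a way that has numerical consequences? The first half of Proposition \ref{bounds} uses only that functions on the base Poisson commute.
\end{ques}

\end{document}
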